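# Correlation Detection and Alignment in Unbalanced Bipartite Erdős–Rényi Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two correlated bipartite Erdős–Rényi graphs with sides of sizes $n$ and $d\le n$, both unlabeled. When $d$ is polynomially smaller than $n$, a truncated likelihood moment $J$ governs the problem at every edge density $1/n\le p\le1/2$. If $J$ exceeds $d$ by a polylogarithmic factor, the correlation can be detected and the small side can be aligned exactly. If $J$ falls below $d$ by such a factor, even weak detection and partial alignment are impossible. We deduce the sharp detection constant for dense graphs at all aspect ratios with $\log d\gg\log\log n$, and the sharp exponent for sparse graphs. In an intermediate phase, the small side can be aligned exactly although no positive fraction of the large side can be matched.

## 1 Introduction

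Aligning two networks means recovering a hidden correspondence between their vertices from their edges. The standard average-case model is a pair of correlated Erdős–Rényi graphs [PG11], whose information-theoretic limits are now well understood [WXY22, WXY23, DD23a, DD23b]. Many data sets of interest in de-anonymization, such as the user–movie data of [NS08], are instead bipartite, with sides of very different sizes. We study the corresponding model, identifying each graph with its biadjacency matrix.

**Definition 1** (Correlated bipartite Erdős–Rényi graphs). Let $\nu=\mathrm{Bern}(p)$, and let $\mu$ be the law on $\{0,1\}^2$ with marginals $\nu$ and correlation coefficient $\rho$. Let $\pi^*\in S_n$ and $\sigma^*\in S_d$ be independent and uniform. Matrices $A,B\in\{0,1\}^{n\times d}$ are *correlated* if, given $(\pi^*,\sigma^*)$, the pairs $(A_{ij},B_{\pi^*(i)\sigma^*(j)})$ are i.i.d. with law $\mu$.

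The detection problem is to distinguish two hypotheses:

- under $\mathcal H_0$, all entries of $A$ and $B$ are independent with law $\nu$;
- under $\mathcal H_1$, the matrices are correlated as in Definition 1.

We denote the two laws of $(A,B)$ by $\mathcal Q$ and $\mathcal P$. The smallest sum of the two error probabilities is $1-\mathrm{TV}(\mathcal P,\mathcal Q)$.

Under $\mathcal H_1$ we also want to estimate $\sigma^*$ and $\pi^*$. Recovery is *exact* if the estimate is correct with probability $1-o(1)$. It is *almost exact* if the expected fraction of correctly matched indices is $1-o(1)$. *Partial recovery is impossible* if this fraction is $o(1)$ for every estimator.

### 1.1 Unbalanced graphs

The model lies between two well-studied problems. If $\sigma^*$ is known, it is database alignment [CMK18, DCK19]. If $d=n$, it is the bipartite form of graph alignment.

Let $I$ be the mutual information of $\mu$. The usual test for graphs maximizes the likelihood over all alignments, and its union bound asks for
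$$ndI\ge(1+\varepsilon)(\log n!+\log d!).\tag{1}$$
For $d\ll n$, this is essentially the condition $dI>\log n$ for matching the rows. However, the unordered collection of rows carries information about $\sigma^*$ even when individual rows cannot be matched. The question is how far below (1) detection and column alignment remain possible. To our knowledge, it has not been answered before.

### 1.2 Main results

Throughout, $n\to\infty$, $1/n\le p\le1/2$ and $0<\rho\le1/2$. The likelihood ratio of one pair of entries is
$$\ell(x,y)=\frac{\mu(x,y)}{\nu(x)\nu(y)}=1+\rho\,\frac{(x-p)(y-p)}{p(1-p)}.$$
For a matched pair of rows, with $(x_j,y_j)$ i.i.d. from $\mu$, define
$$L=\prod_{j=1}^d\ell(x_j,y_j),\qquad J=\mathbb E_\mu[\min\{L,n\}].$$

**Theorem 1.** *Fix $\beta\in(0,1)$. There is a constant $C=C(\beta)$ such that the following hold whenever $\log^2n\le d\le n^\beta$.*

*(a) If $J\ge d\log^4n$, then $\mathrm{TV}(\mathcal P,\mathcal Q)=1-o(1)$ and $\sigma^*$ can be recovered exactly.*

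*(b) If $J\le d/\log^Cn$, then $\mathrm{TV}(\mathcal P,\mathcal Q)=o(1)$ and partial recovery of $\sigma^*$ is impossible.*

Proposition 3 shows that partial recovery of $\pi^*$ is impossible when $J\le n^{1-\varepsilon}$. Hence, throughout the range $d\log^4n\le J\le n^{1-\varepsilon}$, all columns can be matched but no positive fraction of the rows can.

For dense graphs, $J$ grows exponentially in $d\rho^2$, so Theorem 1 determines the leading constant. Define
$$c(\alpha)=\begin{cases}\alpha,&0<\alpha\le2/3,\\[1mm] 2\big(\sqrt{2-\alpha}-\sqrt{1-\alpha}\big)^2,&2/3<\alpha\le1.\end{cases}$$

**Theorem 2** (Dense graphs). *Suppose that $d\le n$, $\log d/\log\log n\to\infty$ and $dp^2/\log n\to\infty$. Put $\alpha=\log d/\log n$. For every fixed $\varepsilon\in(0,1)$,*
$$\mathrm{TV}(\mathcal P,\mathcal Q)=\begin{cases}1-o(1),&d\rho^2\ge(1+\varepsilon)(1+d/n)\,c(\alpha)\log n,\\ o(1),&d\rho^2\le(1-\varepsilon)(1+d/n)\,c(\alpha)\log n.\end{cases}$$
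*Suppose also that $d\le n^\beta$ for a fixed $\beta<1$. Then $\sigma^*$ can be recovered exactly in the first case, and its partial recovery is impossible in the second. Moreover, $\pi^*$ can be recovered almost exactly if $d\rho^2\ge(2+\varepsilon)\log n$, and its partial recovery is impossible if $d\rho^2\le(2-\varepsilon)\log n$.*

Since $c(\alpha)<2=c(1)$ for $\alpha<1$, condition (1) gives the right constant only for $d=n^{1-o(1)}$. At $d=\sqrt n$ it is off by a factor of four. For sparse graphs it can be off by a power of $n$.

**Theorem 3** (Sparse graphs). *Let $n=d^{r+o(1)}$, $p=d^{-a+o(1)}$ and $\rho=d^{-b+o(1)}$, with constants $r>1$, $1/2<a<r$ and $b>0$. Put*
$$b_*=\max_{k\in\{1,2,\dots\}}\min\Big\{\frac{k-1}{2k},\ 1-a+\frac{r-1}{k}\Big\}.$$
*The conclusions of Theorem 1(a) hold if $b<b_*$, and those of Theorem 1(b) hold if $b>b_*$.*

For example, if $n=d^2$ and the rows have constant average degree, the threshold is $\rho=d^{-1/3+o(1)}$. In this case (1) requires $\rho$ to be bounded away from zero.

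**Remark 1** (Monotonicity). Let $\rho'<\rho$. Resampling each entry of $B$ from $\nu$ with probability $1-\rho'/\rho$ lowers the correlation to $\rho'$ and preserves $\mathcal Q$. Thus all the tasks above become harder as $\rho$ decreases.

### 1.3 Related work

*Correlated random graphs.* Wu, Xu and Yu [WXY22, WXY23] found the sharp recovery and detection thresholds for dense graphs, and Ding and Du [DD23a, DD23b] treated sparse graphs. Huang and Yang [HY26] determined the detection threshold for sampled induced subgraphs. In these results the union bound over alignments, possibly restricted to a dense subgraph, is tight. For the bipartite model, Lyzinski [Lyz18] gave sufficient conditions for recovering both permutations.

*Databases.* With known column labels, alignment is studied in [CMK18, DCK19, WYFM26] and detection in [PH23, JWX25]. Bakirtas and Erkip [BE24] allow columns to be deleted or repeated, but keep their order. For Gaussian rows, Niu, Schramm and Xu [NSX26] and Wang and Hu [WH26] recover the row matching under an unknown rotation. The latter also show that an unknown coordinate permutation does not change the row threshold when $d\log d=o(n\log n)$. Our main theorem operates below the row threshold. The closest phenomenon we know is due to Gong, Wu and Xu [GWX26], who estimate the coefficients of a low-dimensional shuffled regression when its matching cannot be recovered.

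*Techniques.* Our lower bounds use the orbit decomposition of [WXY23] and the separation of fully occupied orbits from [DD23a]. From [HY26] we take the split into weak and strong signals, a variance inequality for the information density, and the inequality $p_{11}(1+\gamma)\ge\rho^2$ for the remaining orbits. We combine these with fractional moments in the style of Gallager [Gal65]. The upper bound treats the rows of $B$ as a random codebook, as in soft covering [YC19], and uses a simple case of Hellinger subadditivity [Jay09]. The two branches of $c(\alpha)$ parallel those of the detection boundary for sparse mixtures [DJ04].

### 1.4 Notation

We write $h=\log n$ and $K=\lceil h\rceil$, and assume that $n$ is large. Put
$$\gamma=\frac{\rho(1-p)}p,\qquad p_{11}=\mu(1,1)=p^2(1+\gamma),\qquad s=\frac{p_{11}}p=p+\rho(1-p).$$
Then $1/2\le\ell\le\ell(1,1)=1+\gamma\le1/p\le n$ and $|\ell-1|\le\gamma$. Also $p_{11}(1+\gamma)=s^2\ge\rho^2$.

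For $W\subseteq[d]$ and $x,y\in\{0,1\}^d$, let $L_W(x,y)=\prod_{j\in W}\ell(x_j,y_j)$. The rows of $A$ and $B$ are $A_i$ and $B_i$. We write $J_f$ for $J$ computed with $f$ columns in place of $d$. The letter $c$ without an argument denotes a positive absolute constant that may change from line to line.

## 2 Information density between two correlated rows

This section collects the estimates on $J$ that we need. For $\theta\in[0,1]$, put
$$m_\theta=\mathbb E_\mu[\ell^\theta],\qquad\Lambda(\theta)=d\log m_\theta,\qquad\Phi=\min_{0\le\theta\le1}\{(1-\theta)h+\Lambda(\theta)\}.$$
The function $\Lambda$ is convex, with $\Lambda(0)=0$ and $\Lambda'(0)=dI$. Hence $\Lambda(\theta)\ge\theta dI\ge0$. The next two lemmas are proved in Appendix B.

**Lemma 1.** *For $0\le f\le f'$ we have $J_{f'}\ge J_f/4$. In particular, $J\ge1/4$. If $1\le u\le d/K$, then $J_{d-u}\ge(J-1)/(4eK)$.*

**Lemma 2.** *We have $\rho^2\le2(1+\gamma)I$, and $\Lambda''(\theta)\le(2+\log(1+\gamma))\Lambda'(\theta)$ for $\theta\in[0,1]$.*

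When $\gamma$ is at most polylogarithmic, the Chernoff bound describes $J$ accurately.

**Proposition 1.** *We always have $J\le e^\Phi$. If $1+\gamma\le h^\kappa$ for a constant $\kappa>0$, then $e^\Phi\le h^{20\kappa+1}J$.*

The proof is in Appendix A.1. For larger $\gamma$, the number of common edges of the two rows is what matters. Let
$$k_0=\max\{k:(1+\gamma)^k\le n\}\ge1.$$

**Proposition 2.** *(a) If $dp_{11}\le1$, then for $1\le k\le d$,*
$$\binom dkp_{11}^k\min\{(1+\gamma)^k,n\}\le4e^8J.$$
*(b) If $dp_{11}>1$ and $1+\gamma\ge h^\kappa$ for a constant $\kappa\ge2$, then $J\ge c\,n^{1-1/\kappa}/h$.*

*Proof.* Consider $f$ columns, where $fp_{11}\le2$, and let $N$ count the pairs equal to $(1,1)$. Since $p_{11}\le1/2$, we have $(1-p_{11})^f\ge e^{-4}$. Thus $\mathbb P(N=k)\ge e^{-4}\binom fkp_{11}^k$.

Given $N=k$, the likelihood ratio is $(1+\gamma)^kR$, where
$$\mathbb E[1/R\mid N=k]=\Big(\frac{1-p^2}{1-p_{11}}\Big)^{f-k}\le e^4.$$
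By Markov's inequality, $R\ge e^{-4}/2$ with conditional probability at least $1/2$. Therefore
$$J_f\ge\frac1{4e^8}\binom fkp_{11}^k\min\{(1+\gamma)^k,n\}.$$
Taking $f=d$ proves (a).

For (b), take $f=\lceil1/p_{11}\rceil\le d$ and $k=k_0+1$. We have $k_0\le h/(\kappa\log h)$, and $k\le h\le1+\gamma\le f$. Hence $\binom fkp_{11}^k\ge k^{-k}\ge n^{-1/\kappa}/h$. Lemma 1 completes the proof. ∎

## 3 Information-theoretic lower bounds

We now prove Theorem 1(b). Fix $\kappa=2/(1-\beta)$. We call the signal *weak* if $1+\gamma\le h^\kappa$, and *strong* otherwise. Choose $C$ so that
$$C\ge21\kappa+5,\qquad C(1-\beta)\ge2\kappa+5.$$
Since $J\ge1/4$, the hypothesis $J\le d/h^C$ implies $d\ge h^C/4$.

### 3.1 Conditional second moment and edge orbits

The likelihood ratio of $\mathcal P$ to $\mathcal Q$ is
$$Z=\frac1{n!\,d!}\sum_{\pi,\sigma}L_{\pi,\sigma},\qquad L_{\pi,\sigma}=\prod_{i,j}\ell(A_{ij},B_{\pi(i)\sigma(j)}).$$
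Let $\mathbb P_0$ and $\mathbb E_0$ refer to $\mathcal H_1$ with $\pi^*$ and $\sigma^*$ equal to the identity. Since $Z$ is invariant under relabeling, it has the same law under $\mathbb P_0$ as under $\mathcal P$. In particular, $\mathbb E_0Z=\mathbb E_{\mathcal Q}Z^2$ is the usual second moment. Let $Z_\delta$ be the part of $Z$ in which $\sigma$ has at least $\delta d$ fixed points.

**Lemma 3.** *Suppose that $Z=Z'+Z''$ with $Z',Z''\ge0$, where $\mathbb E_0Z'\le1+o(1)$ and $Z''\to0$ in $\mathbb P_0$-probability. Then $\mathrm{TV}(\mathcal P,\mathcal Q)=o(1)$. If also $Z_\delta\to0$ in $\mathbb P_0$-probability for every $\delta>0$, then partial recovery of $\sigma^*$ is impossible.*

*Proof.* Choose $\eta=o(1)$ such that $\mathcal E=\{Z''\le\eta\}$ has probability $1-o(1)$. Since $\mathbb E_0[1/Z]=1$,
$$\mathbb E_0[(Z+1/Z-2)\mathbf 1_{\mathcal E}]\le2+o(1)-2\mathbb P_0(\mathcal E)=o(1).$$
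Thus $Z\to1$ in probability, and $\mathrm{TV}(\mathcal P,\mathcal Q)=\mathbb E_0(1-1/Z)_+=o(1)$.

Let $w_{jj'}$ be the posterior probability that $\sigma^*(j)=j'$. Then $\mathbb E\sum w_{jj'}^2$ is the expected number of agreements between $\sigma^*$ and a sample from the posterior. For every $\delta>0$ this is at most $\delta d+d\,\mathbb E_0[Z_\delta/Z]$, so it is $o(d)$. By Cauchy–Schwarz, any estimator $\hat\sigma$ has expected number of correct matches
$$\mathbb E\sum_jw_{j\hat\sigma(j)}\le\Big(d\,\mathbb E\sum_{j,j'}w_{jj'}^2\Big)^{1/2}=o(d).\qquad∎$$

The pair $(\pi,\sigma)$ permutes $[n]\times[d]$. For an orbit $O$ of this permutation, let $L_O$ be the product of the factors of $L_{\pi,\sigma}$ indexed by $O$. The following calculation is standard [WXY23].

**Lemma 4.** *Under $\mathbb P_0$, the variables $L_O$ depend on disjoint sets of pairs $(A_{ij},B_{ij})$, and $\mathbb E_0L_O=1+\rho^{2|O|}$.*

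*Proof.* The variable $L_O$ involves only the pairs with $(i,j)\in O$. Its mean is $\mathrm{tr}(M^{2|O|})$, where $M(x,y)=\ell(x,y)\nu(y)$. The eigenvalues of $M$ are $1$ and $\rho$. ∎

### 3.2 Weak signal: lower bound via fractional moments

We bound the alignments with few fixed columns in expectation, and the others through a fractional moment.

**Lemma 5.** *Suppose that $f_0\ge1$ and $f_0\rho^2+d\rho^4=o(1)$. Let $Z'$ be the part of $Z$ in which $\sigma$ has at most $f_0$ fixed points, and let $Z''=Z-Z'$. Then $\mathbb E_0Z'\le1+o(1)$. Moreover, for $\theta\in(0,1]$,*
$$\mathbb E_0(Z'')^\theta\le2\sum_{f>f_0}\sum_{t=0}^n\binom nt\binom df\,m_\theta^{tf}\Big(\frac{e^2}n\Big)^{\theta t}\Big(\frac ed\Big)^{\theta f}.\tag{2}$$

*Proof.* Let $c_k$ be the number of $k$-cycles of $\pi$. For a uniform permutation, the joint factorial moments of the $c_k$ are at most those of independent Poisson variables with means $1/k$. Expanding $(1+(e^{u_k}-1))^{c_k}$ therefore gives, for $u_k\ge0$,
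$$\mathbb E\exp\Big(\sum_ku_kc_k\Big)\le\exp\Big(\sum_k\frac{e^{u_k}-1}k\Big).\tag{3}$$

The rows of one $k$-cycle of $\pi$ contain at most $d$ orbits, each of length at least $k$. Hence
$$\prod_{|O|\ge2}(1+\rho^{2|O|})\le\exp\Big(c_1d\rho^4+\sum_{k\ge2}c_kd\rho^{2k}\Big).\tag{4}$$
If $\sigma$ has $f$ fixed points, there are $c_1f$ orbits of length one. Apply (3) with $u_1=f_0\rho^2+d\rho^4$ and $u_k=d\rho^{2k}$ for $k\ge2$. Since $\sum_ku_k=o(1)$, we obtain $\mathbb E_0Z'\le1+o(1)$.

Next let $Z_{S,T}$ be the part of $Z$ in which the fixed sets of $\pi$ and $\sigma$ are exactly $S$ and $T$, of sizes $t$ and $f$. Let $\mathcal G$ be generated by the pairs $(A_{ij},B_{ij})$ with $(i,j)\in S\times T$, and put $L_{S\times T}=\prod_{S\times T}\ell(A_{ij},B_{ij})$. Use Lemma 4 and (4), and apply (3) to the restriction of $\pi$ to $[n]\setminus S$. This gives
$$\mathbb E_0[Z_{S,T}\mid\mathcal G]\le2e^{td\rho^4}\,\frac{(n-t)!\,(d-f)!}{n!\,d!}\,L_{S\times T}\le2\Big(\frac{e^2}n\Big)^t\Big(\frac ed\Big)^fL_{S\times T}.$$
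Finally, $(Z'')^\theta\le\sum_{S,\,|T|>f_0}Z_{S,T}^\theta$ and $\mathbb E_0L_{S\times T}^\theta=m_\theta^{tf}$. Conditional Jensen's inequality gives (2). ∎

*Proof of Theorem 1(b) for weak signals.* Put $f_0=d/h^{\kappa+3}$, so that $f_0\to\infty$. By Proposition 1, $e^\Phi\le f_0/h$.

Let $\theta$ attain the minimum in $\Phi$. Since $\Phi\le\log d\le\beta h$ and $\Lambda\ge0$, we have $\theta\ge1-\beta$ and $\theta dI\le\Lambda(\theta)\le h$. Lemma 2 then gives $d\rho^2\le h^{\kappa+2}$. Thus $f_0\rho^2\le1/h$ and $d\rho^4\le h^{2\kappa+4}/d=o(1)$, so Lemma 5 applies.

In (2), the binomial theorem bounds the sum over $t$ of the factors depending on $t$ by
$$\exp(e^2n^{1-\theta}m_\theta^d)=\exp(e^2e^\Phi)\le\exp(e^2f_0/h).$$
For $f>f_0$, the bound $d^\theta\ge h^{2\kappa+5}/4$ gives
$$\binom df(e/d)^{\theta f}\le(e^2h^{\kappa+3}d^{-\theta})^f\le e^{-f}.$$
Hence $\mathbb E_0(Z'')^\theta\le4\exp(e^2f_0/h-f_0)=o(1)$. As $\theta\ge1-\beta$, this shows that $Z''\to0$ in probability. Since $Z_\delta\le Z''$ for large $n$, Lemma 3 applies. ∎

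### 3.3 Strong signal: lower bound via the intersection graph

For strong signals $d\rho^4$ may be large, and the longer orbits can no longer be discarded. We condition instead on the structure of the intersection graph
$$H^*=\{(i,j):A_{ij}=B_{ij}=1\}.$$
In any bipartite graph, call a row *heavy* if its degree exceeds $k_0$, and *light* if its degree lies in $[1,k_0]$. Let $\mathcal F$ be the family of graphs $H\subseteq[n]\times[d]$ in which the edges at heavy rows form a forest. This family is closed under taking subgraphs.

*Proof of Theorem 1(b) for strong signals.* Since $1-1/\kappa=(1+\beta)/2>\beta$, Proposition 2(b) and $J\le d$ force $dp_{11}\le1$. We also have $k_0+1\le h$. Proposition 2(a) now gives
$$\binom dks^{2k}\le\frac d{h^6}\quad(1\le k\le k_0),\qquad n\binom d{k_0+1}p_{11}^{k_0+1}\le\frac d{h^6}.\tag{5}$$

*Step 1: the event $\mathcal E=\{H^*\in\mathcal F\}$ has probability $1-o(1)$.* Under $\mathbb P_0$, the edges of $H^*$ appear independently with probability $p_{11}$. By (5), a given row is heavy and adjacent to two given columns with probability at most
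$$\binom{d-2}{k_0-1}p_{11}^{k_0+1}=\frac{k_0(k_0+1)}{d(d-1)}\binom d{k_0+1}p_{11}^{k_0+1}\le\frac2{ndh^4}.$$
There are at most $(nd)^j$ possible cycles of length $2j$, and distinct rows are independent. Hence $\mathbb P_0(\mathcal E^c)\le\sum_{j\ge2}(2/h^4)^j=o(1)$.

*Step 2: reduction to unlabeled graphs.* Fix $(\pi,\sigma)$, and call an orbit $O$ *full* if $O\subseteq H^*$. This happens with probability $p_{11}^{|O|}$, and then $L_O=(1+\gamma)^{|O|}$. Therefore
$$\mathbb E_0[L_O;\,O\text{ full}]=s^{2|O|},\qquad\mathbb E_0[L_O;\,O\text{ not full}]=1+\rho^{2|O|}-s^{2|O|}\le1.$$
On $\mathcal E$, the union of the full orbits is a member of $\mathcal F$ invariant under $(\pi,\sigma)$. By independence of the orbits,
$$\mathbb E_0[L_{\pi,\sigma}\mathbf 1_{\mathcal E}]\le\sum_{H\in\mathcal F\text{ invariant under }(\pi,\sigma)}s^{2|H|},$$
where $|H|$ is the number of edges.

Average this over $(\pi,\sigma)$. By the orbit–stabilizer theorem, each isomorphism class under $S_n\times S_d$ receives total weight one. A uniform $\sigma$ has at least $\delta d$ fixed points with probability at most $1/(\delta d)$. Thus
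$$\mathbb E_0[Z\mathbf 1_{\mathcal E}]\le1+\Sigma,\qquad\mathbb E_0[Z_\delta\mathbf 1_{\mathcal E}]\le\frac1{\delta d}+\Sigma,\tag{6}$$
where $\Sigma$ is the sum of $s^{2|H|}$ over the nonempty isomorphism classes in $\mathcal F$.

*Step 3: $\Sigma=o(1)$.* Consider the classes with exactly $f\ge1$ non-isolated columns. Each is obtained by the following two choices.

1. Choose the isomorphism class of the forest at the heavy rows, and take a fixed representative with columns in $[f]$.
2. Choose the neighborhoods of the light rows. They form a multiset of subsets $U\subseteq[f]$ with $1\le|U|\le k_0$.

There are at most $8^j$ forests with $j$ edges, since each can be encoded by a sequence of plane trees rooted at rows.

Give an extra weight $z=h^2$ to each light row and to each edge of the forest. These objects cover all $f$ columns, and each covers at most $k_0\le h$ of them. So there are at least $\lceil f/h\rceil$ such objects. The classes under consideration therefore contribute at most
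$$z^{-\lceil f/h\rceil}\Big(\sum_{j\ge0}(8zs^2)^j\Big)\prod_{k=1}^{k_0}(1-zs^{2k})^{-\binom fk}.$$
By (5), $s^2\le h^{-6}$, so the middle factor is at most $2$. Since $\binom fk\le\frac fd\binom dk$, (5) also bounds the product by
$$\exp\Big(2z\sum_{k=1}^{k_0}\binom fks^{2k}\Big)\le\exp(2f/h^3)\le e^{\lceil f/h\rceil}.$$
It follows that
$$\Sigma\le2\sum_{f\ge1}(e/h^2)^{\lceil f/h\rceil}=O(1/h).$$
By (6), Lemma 3 applies with $Z'=Z\mathbf 1_{\mathcal E}$. ∎

### 3.4 Impossibility of matching the rows

**Proposition 3.** *If $J\le n^{1-\varepsilon}$ for a fixed $\varepsilon>0$, then partial recovery of $\pi^*$ is impossible, even when $\sigma^*$ is given.*

The proof is in Appendix A.2.

## 4 Information-theoretic upper bounds

### 4.1 Matching via mixture likelihoods

We prove Theorem 1(a) with a statistic that does not match any rows. For $\sigma\in S_d$ and $W\subseteq[d]$, define
$$g_W^\sigma(x)=\frac1n\sum_{i=1}^n\prod_{j\in W}\ell(x_j,B_{i\sigma(j)}),\qquad x\in\{0,1\}^d.$$
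This is a probability density with respect to $\nu^{\otimes d}$, and it does not depend on the order of the rows of $B$. For $T\subseteq W$, its conditional expectation given $x_T$ is $g_T^\sigma$.

Let $u_0=\lfloor d/K\rfloor$. For disjoint sets $U,U'\subseteq[d]$ of the same size $u\in[u_0]$, put
$$W=[d]\setminus U',\qquad T=W\setminus U,\qquad Y_\sigma(U,U')=\prod_{i=1}^n\frac{g_W^\sigma(A_i)}{g_T^\sigma(A_i)}.$$
Call $\sigma$ *consistent* if $Y_\sigma(U,U')\ge e^{4Kuh}$ for all such pairs $(U,U')$. The test declares $\mathcal H_1$ if a consistent permutation exists, and the estimator returns one. Omitting the columns $U'$ allows us to hide the true partners of the columns $U$ when $\sigma$ is wrong.

The procedure is equivariant under relabeling, so we may work under $\mathbb P_0$. Write $g_W=g_W^{\mathrm{id}}$, and take all integrals with respect to $\nu^{\otimes d}$. For $W$ and $T$ as above, put
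$$F=n\int\frac{(g_W-g_T)^2}{g_W+g_T+2}.$$
This is a function of the i.i.d. rows $B_1,\dots,B_n$. The next two lemmas are proved in Appendix B.

**Lemma 6.** $\mathbb EF\ge c\,\dfrac ud\,(J_{d-u}-2)$.

**Lemma 7.** $\mathbb Ee^{-F/4}\le e^{-\mathbb EF/1200}$.

*Proof of Theorem 1(a).* *The identity is consistent.* Given $B$, the rows $A_i$ are independent, and their marginals on $W$ have densities $L_W(\cdot,B_i)$. The average of these densities is $g_W$. By the AM–GM inequality,
$$\mathbb E_0[Y_{\mathrm{id}}(U,U')^{-1/2}\mid B]\le\Big(\int\sqrt{g_Wg_T}\Big)^n\le\exp\Big(-\frac n2\int(\sqrt{g_W}-\sqrt{g_T})^2\Big)\le e^{-F/4}.$$
Lemmas 1 and 6 and the hypothesis $J\ge dh^4$ give $\mathbb EF\ge cuh^3$. By Lemma 7, Markov's inequality and a union bound, the identity fails to be consistent with probability at most
$$\sum_{u\ge1}d^{2u}\exp(2Kuh-cuh^3)=o(1).$$

*No other permutation is consistent.* Suppose that $\sigma$ moves $m\ge2$ columns, and let $u=\min\{\lceil m/3\rceil,u_0\}$. Then $m\le2Ku$. By taking alternate points on the cycles of $\sigma$, we can choose a set $U$ of size $u$ that is disjoint from $U'=\sigma^{-1}(U)$.

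Now $\sigma(W)=[d]\setminus U$. Thus the columns of $A$ indexed by $U$ are independent of all the other columns of $A$ and $B$ that appear in $Y_\sigma(U,U')$. Integrating them out gives $\mathbb E_0Y_\sigma(U,U')=1$. Hence $\sigma$ is consistent with probability at most $e^{-4Kuh}\le n^{-2m}$. At most $d^m$ permutations move $m$ columns, and $\sum_{m\ge2}d^mn^{-2m}=o(1)$.

*The null hypothesis.* Under $\mathcal Q$, every $Y_\sigma(U,U')$ has mean one. Take $u=u_0$, so that $2Ku\ge d$. A consistent permutation then exists with probability at most $d!\,n^{-2d}=o(1)$. ∎

### 4.2 Phase transitions for dense and sparse graphs

*Proof of Theorem 2.* By Remark 1, it suffices to treat the equality case of each condition on $d\rho^2$. Then $d\rho^2=O(h)$, so $\gamma\le\rho/p=o(1)$. Since $\mathbb E_{\nu\otimes\nu}(\ell-1)^2=\rho^2$, Taylor expansion gives
$$\Lambda(\theta)=(1+o(1))\frac{\theta(1+\theta)}2d\rho^2,\qquad I=(1+o(1))\frac{\rho^2}2,\tag{7}$$
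uniformly in $\theta\in[0,1]$. Passing to subsequences, we may assume either that $d\le n^\beta$ for a fixed $\beta<1$, or that $d=n^{1-o(1)}$.

*Case $d\le n^\beta$.* We first note that
$$c(\alpha)=\max_{0<\theta\le1}\frac{2(\alpha-1+\theta)}{\theta(1+\theta)}.$$
Indeed, the unconstrained maximizer is $\theta=1-\alpha+\sqrt{(1-\alpha)(2-\alpha)}$, which is at most $1$ exactly when $\alpha\ge2/3$. Consequently, for all $\theta\in[0,1]$,
$$(1-\theta)h+\frac{\theta(1+\theta)}2c(\alpha)h\ge\log d,$$
with equality at some $\theta\ge1-\beta$. Also $c(\alpha)h\ge\log d$.

Below the threshold, evaluating at the point of equality and using (7) gives $\Phi\le(1-\varepsilon')\log d$ for some fixed $\varepsilon'>0$. Above the threshold, the same comparison bounds the objective defining $\Phi$ below by $(1+\varepsilon')\log d$ when $\theta\ge(1-\beta)/2$. For smaller $\theta$, the term $(1-\theta)h\ge(1+\beta)h/2$ already does so. Since $d^{\varepsilon'}$ exceeds every power of $h$, Proposition 1 and Theorem 1 give the claims on detection and on $\sigma^*$.

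If $d\rho^2=(2-\varepsilon)h$, then taking $\theta=\varepsilon/4$ in (7) gives $J\le e^\Phi\le n^{1-\varepsilon'}$. Proposition 3 applies.

If $d\rho^2=(2+\varepsilon)h$, we first recover $\sigma^*$. For a matched pair of rows, $\log L$ has mean $(1+\varepsilon/2+o(1))h$, and variance $O(h)$ by Lemma 2. Thus $L\ge n^{1+\varepsilon/4}$ with probability $1-o(1)$. An unmatched pair meets this bound with probability at most $n^{-1-\varepsilon/4}$, by Markov's inequality. Matching each row to a row that meets the bound gives almost exact recovery.

*Case $d=n^{1-o(1)}$.* Here $c(\alpha)\to2$. Above the threshold, $ndI\ge(1+\varepsilon/2)(n+d)h$. We test whether $\max_{\pi,\sigma}L_{\pi,\sigma}\ge n\cdot n!\,d!$. Under $\mathcal Q$ this has probability at most $1/n$. Under $\mathcal P$, $\log L_{\pi^*,\sigma^*}$ has mean $ndI$ and variance at most $3ndI$, so the test succeeds by Chebyshev's inequality.

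Below the threshold, apply Lemma 5 with $f_0=d/h^2$ and $\theta=\varepsilon/4$. By (7),
$$\log m_\theta\le\theta(1-\varepsilon/2)(1/n+1/d)h,$$
so $m_\theta^{tf}\le n^{\theta(1-\varepsilon/2)(t+f)}$. The right side of (2) is then at most
$$2\big(1+e^2n^{-\theta\varepsilon/2}\big)^n\sum_{f>f_0}\big(e^2h^2n^{\theta(1-\varepsilon/2)}d^{-\theta}\big)^f\le4\exp\big(e^2n^{1-\theta\varepsilon/2}-f_0\big)=o(1).$$
Lemma 3 completes the proof. ∎

*Proof of Theorem 3.* Fix $\beta\in(1/r,1)$. Considering large $k$ shows that the maximum defining $b_*$ is attained and that $1-a<b_*<1/2$. Taking $k=1$ shows that $b_*\ge0$. By Remark 1 we may assume that $b<1/2$. The signal is then strong, and $s=d^{-b+o(1)}$.

Put $\lambda=dp_{11}=d^{1-a-b+o(1)}$. For fixed $k$,
$$\min\{(ds^2)^k,\,n\lambda^k\}=d^{\min\{k(1-2b),\ r+k(1-a-b)\}+o(1)}.\tag{8}$$

If $b<b_*$, the exponent in (8) exceeds $1$ for some $k$. We obtain $J\ge dh^4$ from Proposition 2(a) if $\lambda\le1$, and from Proposition 2(b) otherwise.

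If $b>b_*$, the exponent is less than $1$ for every $k$, and $\lambda$ is polynomially small. Let $N$ count the pairs equal to $(1,1)$ in a matched pair of rows. Since $\ell(0,0)\le1+2p\rho\le1+2p_{11}$, we have $L\le e^{2\lambda}(1+\gamma)^N$. Also $\mathbb P(N=k)\le\lambda^k$. Hence
$$J\le2+2\sum_{k\ge1}\min\{(ds^2)^k,\,n\lambda^k\}.$$
The terms beyond a sufficiently large fixed $k$ sum to $o(1)$. Thus $J\le d^{1-\varepsilon'}$ for some fixed $\varepsilon'>0$, and Theorem 1(b) applies. ∎

## 5 Discussion

*Two scales of alignment.* The quantity $J$ never exceeds $n$. The columns become identifiable when it reaches roughly $d$, while matching the rows requires $J=n^{1-o(1)}$. The two scales merge, on the level of exponents, only when the graph is nearly balanced.

*Sharpness.* Theorem 1 leaves a polylogarithmic window in $J$. This gives the leading constant for dense graphs, but Theorem 3 determines only the exponent for sparse graphs. We have not determined the sparse constants.

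*Computation.* Our estimator searches over all column permutations and over exponentially many sets of columns. We do not know how much of the intermediate phase can be reached in polynomial time.

## Appendix A Proof of Propositions

### A.1 Proof of Proposition 1

The first claim follows from $\min\{L,n\}\le L^\theta n^{1-\theta}$.

For the second, let $\theta$ attain the minimum in $\Phi$. Let $\mathbb P_\theta$ be the law under which the $d$ pairs are i.i.d. from $\ell^\theta\mu/m_\theta$. Under this law, $X=\log L$ has mean $M=\Lambda'(\theta)$ and variance $V=\Lambda''(\theta)$. Moreover,
$$J=e^\Phi\,\mathbb E_\theta\big[\min\{e^{(1-\theta)(X-h)},e^{-\theta(X-h)}\}\big].\tag{9}$$

The centered summands of $X$ are bounded by $R=1+\log(1+\gamma)$. The Berry–Esseen theorem therefore bounds the Kolmogorov distance between $(X-M)/\sqrt V$ and a standard normal by $R/\sqrt V$. Using this when $\sqrt V>10R$, and Chebyshev's inequality otherwise, we get
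$$\mathbb P_\theta(|X-M|\le20R)\ge\min\{3/4,R/\sqrt V\},\qquad\mathbb P_\theta(X\ge M-20R)\ge2/5.$$

If $\theta=0$, optimality gives $M\ge h$. The integrand in (9) is then at least $e^{-20R}$ on the second event.

If $0<\theta<1$, then $M=h$, and if $\theta=1$, then $M\le h$. In both cases the integrand is at least $e^{-|X-M|}$, and Lemma 2 gives $V\le2Rh$.

In all cases, $J\ge e^{\Phi-20R}/\sqrt{2h}$. The claim follows from $e^{20R}\le e^{20}h^{20\kappa}$. ∎

### A.2 Proof of Proposition 3

Let $v=n^{1-\varepsilon/2}$ and $q=\mathbb P_\mu(L>v)\le J/v=o(1)$. Reveal $\sigma^*$ and all matched pairs of rows with $L>v$. In expectation, only $o(n)$ pairs are revealed.

The remaining $m\le n$ pairs form a shuffled i.i.d. sample with density $\tilde L=L\mathbf 1_{\{L\le v\}}/(1-q)$ with respect to $\nu^{\otimes d}\otimes\nu^{\otimes d}$. Index them so that the true matching is the identity. The posterior weight of $\tau\in S_m$ is proportional to $\tilde L_\tau=\prod_i\tilde L(A_i,B_{\tau(i)})$. The average $\tilde Z$ of these weights is the density of the shuffled sample, so $\mathbb P(\tilde Z\le1/n)\le1/n$.

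Let $M$ be the operator on $L^2(\nu^{\otimes d})$ with kernel $\tilde L$. This kernel is dominated by twice the doubly stochastic kernel $L$, so $\|M\|\le2$. Also $\|M\|_{\mathrm{HS}}^2\le4v$. A $k$-cycle of $\tau$ contributes the factor $\mathrm{tr}((MM^*)^k)\le4^kv$ to $\mathbb E\tilde L_\tau$. Hence
$$\mathbb E\tilde L_\tau\le4^nv^{\mathrm{cyc}(\tau)},$$
where $\mathrm{cyc}(\tau)$ is the number of cycles. For $j\le n$,
$$\sum_{\tau\in S_j}v^{\mathrm{cyc}(\tau)}=v(v+1)\cdots(v+j-1)\le4^nj!.$$
The part of $\tilde Z$ in which $\tau$ has at least $t=\lceil\delta n\rceil$ fixed points therefore has mean at most
$$16^nv^t/t!=e^{-\Omega(n\log n)}.$$
So a posterior sample agrees with the truth on $o(n)$ rows in expectation. The Cauchy–Schwarz argument of Lemma 3 gives the same conclusion for every estimator. ∎

## Appendix B Proof of Lemmas

### B.1 Proof of Lemma 1

The likelihood ratio $L'$ of the additional $f'-f$ columns satisfies $\mathbb E_\mu[1/L']=1$. Thus $L'\ge1/2$ with probability at least $1/2$, independently of the first $f$ columns. This gives $J_{f'}\ge J_f/4$. We also have $J_0=1$.

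For the last claim, partition $[d]$ into $K$ blocks, each of size at least $u$. Let $L^{(k)}$ be the likelihood ratio with block $k$ removed. If $L\ge1$, removing the block with the smallest likelihood ratio gives $L^{(k)}\ge L^{1-1/K}$. Since $n^{1/K}\le e$, it follows that $\min\{L^{(k)},n\}\ge\min\{L,n\}/e$. Therefore
$$\frac{J-1}e\le\sum_{k=1}^K\mathbb E_\mu\min\{L^{(k)},n\}\le4KJ_{d-u}.\qquad∎$$

### B.2 Proof of Lemma 2

Let $\chi(y)=y\log y-y+1$, so that $I=\mathbb E_{\nu\otimes\nu}\chi(\ell)$. On $(0,1+\gamma]$ we have $\chi''\ge1/(1+\gamma)$, and so $(y-1)^2\le2(1+\gamma)\chi(y)$. This proves the first claim.

For the second we use an inequality from [HY26]:
$$y\log^2y\le(2+\log(1+\gamma))\chi(y),\qquad0<y\le1+\gamma.$$
With $y=e^t$, it follows from $t^2e^t\le2(te^t-e^t+1)$ for $t\le0$, and from $t-2+(t+2)e^{-t}\ge0$ for $t\ge0$. Both are checked by differentiation.

Multiply the inequality by $y^\theta$, and note that $y^\theta(y-1)\ge y-1$. Taking expectations under $\nu\otimes\nu$ with $y=\ell$ gives
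$$\mathbb E_\mu[\ell^\theta\log^2\ell]\le(2+\log(1+\gamma))\,\mathbb E_\mu[\ell^\theta\log\ell].$$
Multiplying by $d/m_\theta$ proves the claim. ∎

### B.3 Proof of Lemma 6

Write $D(g,g')=\int(\sqrt g-\sqrt{g'})^2$ and $\bar g_V=(g_V+1)/2$ for $V\subseteq[d]$. Then
$$D(\bar g_W,\bar g_T)\le\int\frac{(\bar g_W-\bar g_T)^2}{\bar g_W+\bar g_T}=\frac F{2n}.\tag{10}$$

*Step 1: the information in all of $W$.* Fix $x$, and put $g=g_W(x)$. Then $g-1$ is a sum of $n$ independent copies of the centered variable $\xi=(L_W(x,B_1)-1)/n$.

Let $\omega(y)=\min\{y^2,|y|\}$. For all real $y$ we have $e^{-y}-1+y\ge\omega(y)/3$. Thus $\mathbb Ee^{-tg}\ge e^{-t}$ for $t\ge0$, and
$$\mathbb Ee^{-tg}\ge e^{-t}\big(1+n\,\mathbb E\omega(\xi)/3\big),\qquad t\ge1.$$
Since $\mathbb Eg=1$,
$$\mathbb E\frac{(g-1)^2}{g+1}=4\,\mathbb E\frac1{1+g}-2=4\int_0^\infty e^{-t}\,\mathbb Ee^{-tg}\,dt-2\ge cn\,\mathbb E\omega(\xi).$$
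Now average over $x\sim\nu^{\otimes d}$, independent of $B_1$. This gives
$$n^2\,\mathbb E\omega(\xi)\ge\tfrac14\mathbb E\big[\min\{L_W^2,nL_W\};\,L_W\ge2\big]\ge\tfrac14(J_{d-u}-2).$$
Also $D(\bar g_W,1)\ge\frac1{12}\int(g_W-1)^2/(g_W+1)$. Hence
$$n\,\mathbb ED(\bar g_W,1)\ge c\,(J_{d-u}-2).\tag{11}$$

*Step 2: subadditivity.* Partition $W$ into blocks $U_1,\dots,U_j$, where $|U_1|\le u$ and all other blocks have size $u$. Then $j\le d/u$. Put $W_k=U_1\cup\dots\cup U_k$ and $M_k=\bar g_{W_k}$.

For fixed $B$, the sequence $(M_k)$ is a martingale under $\nu^{\otimes d}$, with $M_0=1$ and $M_k\ge1/2$. We have
$$D(M_k,M_{k-1})=2\int\sqrt{M_{k-1}}\Big(\sqrt{M_{k-1}}-\mathbb E\big[\sqrt{M_k}\mid x_{W_{k-1}}\big]\Big)\ge\sqrt2\int\big(\sqrt{M_{k-1}}-\sqrt{M_k}\big),$$
because the expression in parentheses is nonnegative by Jensen's inequality. Summing over $k$ gives
$$D(\bar g_W,1)\le\sqrt2\sum_{k=1}^jD(M_k,M_{k-1}).\tag{12}$$

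*Step 3: data processing.* Let $V_k=U_k$ for $k\ge2$, and let $V_1\subseteq W$ be a set of size $u$ containing $U_1$. Conditional expectation given $x_{W_k}$ maps $(\bar g_W,\bar g_{W\setminus V_k})$ to $(M_k,M_{k-1})$. Therefore
$$D(M_k,M_{k-1})\le D(\bar g_W,\bar g_{W\setminus V_k}).$$
By exchangeability of the columns and (10), the right side has mean at most $\mathbb EF/(2n)$. Combining this with (11) and (12) proves the lemma. ∎

### B.4 Proof of Lemma 7

For $\varphi:\{0,1\}^d\to[-1,1]$ and a row $y$, define
$$q_\varphi(y)=\int\varphi^2\big(L_W(\cdot,y)+L_T(\cdot,y)+2\big),\qquad\psi_\varphi(y)=2\int\varphi\big(L_W(\cdot,y)-L_T(\cdot,y)\big)-q_\varphi(y).$$
We have $q_\varphi\le4$. By Cauchy–Schwarz, $|\psi_\varphi|\le2\sqrt{2q_\varphi}+q_\varphi\le5\sqrt{q_\varphi}\le10$.

Pointwise maximization shows that
$$F=\max_\varphi\sum_i\psi_\varphi(B_i),$$
with maximizer $\varphi_*=(g_W-g_T)/(g_W+g_T+2)$. If $B'$ is an independent row, then
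$$\sum_iq_{\varphi_*}(B_i)=F,\qquad n\,\mathbb E[q_{\varphi_*}(B')\mid B]=4n\int\varphi_*^2\le2F.$$

Let $F^{(i)}$ be the value of $F$ after $B_i$ is replaced by $B'$, and put $\Delta_i=(F-F^{(i)})_+$. Since $F-F^{(i)}\le\psi_{\varphi_*}(B_i)-\psi_{\varphi_*}(B')$, we obtain
$$\Delta_i\le20,\qquad\sum_i\mathbb E[\Delta_i^2\mid B]\le50(F+2F)=150F.$$

The symmetrized modified logarithmic Sobolev inequality [BLM13, Theorem 6.15] states that
$$\mathrm{Ent}(e^{-tF})\le\sum_i\mathbb E\big[e^{-tF}\,t\Delta_i(e^{t\Delta_i}-1)\big],$$
where $\mathrm{Ent}(Y)=\mathbb E[Y\log Y]-\mathbb EY\log\mathbb EY$. For $0<t\le1/20$, the right side is at most
$$300t^2\,\mathbb E[Fe^{-tF}]\le300t^2\,\mathbb EF\;\mathbb Ee^{-tF},$$
because $F$ and $e^{-tF}$ are negatively correlated.

Thus $G(t)=\log\mathbb Ee^{-tF}$ satisfies $(G(t)/t)'\le300\,\mathbb EF$. Since $G(t)/t\to-\mathbb EF$ as $t\downarrow0$, we get $G(t)\le-(t-300t^2)\,\mathbb EF$. Taking $t=1/600$ and using $F\ge0$ proves the lemma. ∎
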